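\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tree}{\mathtt{tree}}
\newcommand{\tail}{\mathtt{tail}}
\newcommand{\cc}{\mathtt{cc}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{lX}
\hline\hline
\multicolumn{2}{l}{\textsc{\large #1}}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3\\
\hline\hline
\end{tabularx}\par\medskip}

\title{Polynomial kernels for long paths and cycles\\
parameterized by feedback vertex set}
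\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Jansen, and Kratsch (IPEC 2011) showed that \textsc{Long Path} and
\textsc{Long Cycle} have polynomial kernels when parameterized by the size of a
vertex cover. They also showed that even \textsc{Hamiltonian Cycle} is unlikely
to have one when parameterized by the deletion distance to an outerplanar
graph. The natural case in between, the size $k$ of a feedback vertex set, was
left open.

We settle this case positively. Our tool is the cancellation modulo~2 behind
the Cut\&Count technique, which we use to prove that an optimal cycle can be
rerouted through a small set of edges chosen in advance. For
\textsc{Hamiltonian Cycle}, and for its minimum-cost version with arbitrary
costs, we obtain kernels with $\Oh(k^8)$ vertices. For \textsc{Long Cycle} and
\textsc{Long Path} we obtain kernels of size $k^{\Oh(1)}$, and these extend to
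deletion to any fixed elimination distance from a forest. All kernels are
deterministic.
\end{abstract}

\section{Introduction}

Kernelization asks how far an instance of a hard problem can be shrunk in
polynomial time. The aim is a \emph{polynomial kernel}, that is, an equivalent
instance whose size is polynomial in a chosen parameter; see~\cite{book} for an
introduction. \textsc{Long Path} and \textsc{Long Cycle} were among the first
problems for which such kernels were ruled out. Parameterized by the length of
the solution, they have none unless
$\NP\subseteq\mathsf{coNP}/\mathsf{poly}$~\cite{BDFH,FS}. The proof takes
disjoint unions of instances, so it applies to treewidth and treedepth as well.
One therefore turns to parameters that count how many vertices must be deleted
to make the graph simple. Bodlaender, Jansen, and Kratsch~\cite{BJK} studied
path and cycle problems from this angle. They gave polynomial kernels for
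deletion to an edgeless graph and to a cluster graph, and they excluded
polynomial kernels, under the same assumption, for deletion to an outerplanar
graph. They left open what happens for deletion to a forest, i.e., when the
parameter is the size of a \emph{feedback vertex set}. We are not aware of any
later answer, even for \textsc{Hamiltonian Cycle} and even when the forest is a
single path.

That special case already shows the difficulty. Let $X$ be a set of $k$
vertices such that $G-X$ is a long path. A Hamiltonian cycle omits at most $k$
edges of the path, and at each omitted edge it leaves to some $x\in X$ and
returns from some $y\in X$. There are only $k^2$ types $(x,y)$, which suggests
keeping a few edges of each type. However, whether the pieces form one cycle or
several depends on the \emph{order} of the omitted edges along the path. An
edge cannot simply be replaced by another one of the same type. In directed
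graphs there is in fact no polynomial kernel for this special case, again
unless $\NP\subseteq\mathsf{coNP}/\mathsf{poly}$~\cite{BJK}.

\paragraph{Our contribution.}
The Cut\&Count technique of Cygan et al.~\cite{CutCount} expresses connectivity
as the parity of the number of \emph{consistent cuts}. Hegerfeld and
Kratsch~\cite{HK} exploit that consistency is a local condition, so that
different parts of a graph can be handled separately, to solve connectivity
problems in polynomial space on graphs of small treedepth. Consistent cuts also
appear in our analysis. Counting them shows that exchanging two
neighboring detours changes connectivity, modulo~2, by a term that does not
depend on where the exchange happens. So if moving one detour past another
breaks the cycle, then both detours can be moved to a distant place that was
reserved for them. Given a feedback vertex set of size $k$, we obtain the
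following.
\begin{itemize}
 \item \textsc{Hamiltonian Cycle} and \textsc{Minimum-Cost Hamiltonian Cycle}
 have polynomial kernels with $\Oh(k^8)$ vertices (Theorem~\ref{thm:ham}).
 \item A graph with nonnegative integer edge weights of total at most $W$ can
 be reduced to $\Oh(k^{13}\log W)$ vertices and edges without changing the
 maximum weight of a cycle (Theorem~\ref{thm:weighted}).
 \item \textsc{Long Cycle} and \textsc{Long Path} have polynomial kernels
 (Theorem~\ref{thm:long} and Corollary~\ref{cor:path}).
\end{itemize}
The last result remains true if deleting the $k$ vertices leaves a graph of
constant elimination distance to a forest (Corollary~\ref{cor:elim}). The
counting takes place only in the analysis. We do not need the Isolation Lemma,
and all our algorithms are deterministic.

\paragraph{Related work.}
Jansen and Bodlaender~\cite{JB} gave a polynomial kernel for
\textsc{Vertex Cover} parameterized by feedback vertex set. Gajarsk\'y et
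al.~\cite{Gaj} studied deletion to constant treedepth and obtained, among other
results, a polynomial kernel for \textsc{Long Path}. Dekker and
Jansen~\cite{DJ} used elimination distance to a forest in kernels for
\textsc{Feedback Vertex Set}. Bla\v{z}ej et al.~\cite{Bla} studied kernels for
the traveling salesperson problem in which vertices may be visited repeatedly;
we do not treat that variant. Wahlstr\"om~\cite{Wah} used cancellation in
characteristic two to compress the problem of finding a cycle through $k$ given
vertices into a small matrix.

The approach of~\cite{HK} has been extended to
\textsc{Hamiltonian Cycle}~\cite{NPSW,Kra} and to a logical
meta-theorem~\cite{BCS}. These papers concern running time and space. The two
parity identities in Lemma~\ref{lem:exchange} are linear dependencies in the
matchings connectivity matrix on four and on six points. The rank of this
matrix over $\mathbb{F}_2$ was determined by Cygan, Kratsch, and
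Nederlof~\cite{CKN}, and we do not claim the identities as new. The rank-based
approach~\cite{BCKN} uses such dependencies to reduce a table of partial
solutions to single-exponential size, whereas we use them to shrink the graph.
Two standard steps follow~\cite{BJK}: keeping a few best paths for each pair of
deleted vertices, and writing lengths in binary after solving very large
instances directly. For the use of the Frank--Tardos theorem in kernels,
see~\cite{EKMR}.

\paragraph{Organization.}
Section~\ref{sec:prelims} collects notation and standard tools.
Section~\ref{sec:main} starts with the parity identities and the rerouting
arguments that follow from them. We apply these first to
\textsc{Hamiltonian Cycle}, then explain what is needed when the cycle may skip
vertices, and then treat \textsc{Long Cycle} and the remaining problems.
Section~\ref{sec:conclusion} lists open questions.

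\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Input graphs are simple and undirected, and $n$ is their number of vertices.
Multigraphs may have parallel edges and loops, where a loop contributes 2 to
the degree. A path may consist of a single vertex. We write $\cc(D)$ for the
number of connected components of $D$. Given edge weights $w$, we write $w(D)$
for the total weight of the edges of $D$. The set $\NN$ includes $0$.

For rooted forests we borrow notation from~\cite{HK}. The set $\tree[v]$
consists of $v$ and its descendants, and the \emph{tail} $\tail[v]$ consists of
$v$ and its ancestors. Two vertices are \emph{incomparable} if neither lies in
the tail of the other.

\subsection{Kernelization}

A \emph{polynomial kernel} is a polynomial-time algorithm that maps an instance
with parameter $k$ to an equivalent instance of the same problem whose size and
parameter are $k^{\Oh(1)}$. A \emph{feedback vertex set} of $G$ is a set
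$X\subseteq V(G)$ such that $G-X$ is a forest. Our inputs include such a set,
and the parameter is $k=|X|$. If $X$ is not given, one can use a
polynomial-time 2-approximation~\cite{BBF}. We may assume $k\ge2$.

We use two known results.

\begin{lem}[{\cite[Chapter 7]{book}}]\label{lem:dp}
Given a tree decomposition of width $t\ge2$, a longest cycle can be found in
time $t^{\Oh(t)}n^{\Oh(1)}$.
\end{lem}

\begin{lem}[\cite{FT}]\label{lem:ft}
Given $c\in\ZZ^r$ and a positive integer $N$, one can compute in polynomial
time a vector $\bar c\in\ZZ^r$ with $\|\bar c\|_\infty\le2^{4r^3}N^{r(r+2)}$
such that $c\cdot z$ and $\bar c\cdot z$ have the same sign for all
$z\in\ZZ^r$ with $\|z\|_1\le N-1$.
\end{lem}

\subsection{Packing or Hitting}

Fix a collection of vertex-disjoint paths. Consider a finite family of objects,
each of which has an integer \emph{value} and a \emph{span}. The span is a
subpath of one of the fixed paths.

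\begin{lem}\label{lem:pack}
Given such a family and an integer $R\ge1$, one can compute in polynomial time
a set $T$ of at most $R$ vertices, an integer threshold $\theta$, and a set of
objects called \emph{spares}, such that one of the following holds.
\begin{enumerate}
 \item Every span meets $T$, there are no spares, and $\theta=-1$.
 \item There are $R$ spares. Their spans are pairwise vertex-disjoint and their
 values are at least $\theta$. Every object whose span avoids $T$ has value at
 most $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For subpaths of disjoint paths, the maximum size of a vertex-disjoint subfamily
equals the minimum size of a hitting set, and the greedy algorithm finds both.
If there are no $R$ disjoint spans, we obtain the first outcome. Otherwise,
sort the objects by nonincreasing value and take the shortest prefix that
contains $R$ objects with disjoint spans. These objects are the spares. The
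prefix does not contain $R+1$ such objects, so it has a hitting set $T$ of size
$R$. Let $\theta$ be the value of its last object.
\end{proof}

In particular, if the span of some object avoids $T$, then there are $R$
spares, and each is at least as valuable as that object.

\section{Kernels from Cut\&Count}\label{sec:main}

Throughout this section, $X$ is a feedback vertex set of $G$ of size $k$. We
let $F=G-X$ and root each tree of $F$ arbitrarily. We also set $R=8k+4$.

\subsection{Setup}

\begin{dfn}[\cite{CutCount}]
A \emph{consistent cut} of a multigraph $D$ is a map $f\colon V(D)\to\{0,1\}$
such that $f(u)=f(v)$ for every edge $uv$.
\end{dfn}

\begin{lem}[\cite{CutCount}]\label{lem:cuts}
For any $v_1\in V(D)$, the number of consistent cuts with $f(v_1)=0$ is odd if
and only if $D$ is connected.
\end{lem}

\begin{proof}
We choose one value for each component that does not contain $v_1$, so there
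are $2^{\cc(D)-1}$ such cuts.
\end{proof}

We apply this to three multigraphs at once.

\begin{lem}\label{lem:exchange}
Let $D$ be a multigraph and let $a,b,x,y,x',y'$ be vertices of $D$, not
necessarily distinct. Let $M_0,M_1,M_2$ be one of the following triples of
multisets of new edges:
\begin{align}
 M_0&=\{ab,\,xy\}, & M_1&=\{ax,\,yb\}, & M_2&=\{ay,\,xb\};\label{eq:four}\\
 M_0&=\{ab,\,xy,\,x'y'\}, & M_1&=\{ax,\,yx',\,y'b\}, &
 M_2&=\{ax',\,y'x,\,yb\}.\label{eq:six}
\end{align}
If the multigraphs $D+M_0$, $D+M_1$, $D+M_2$ are 2-regular, then an even number
of them are connected.
\end{lem}

\begin{proof}
Call the four symbols in \eqref{eq:four}, or the six symbols in \eqref{eq:six},
\emph{terminals}. The multigraph $D$ is a disjoint union of cycles and of two,
respectively three, paths whose ends pair up the terminals. A vertex named by
two terminals is a path on its own.

In case \eqref{eq:four}, let $P$ be either path. In case \eqref{eq:six}, call
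$a,y,y'$ \emph{upper} and $x,x',b$ \emph{lower}. As there are three upper
terminals, some path $P$ joins an upper terminal to a lower one. In both cases,
choose $v_1$ on a path other than $P$.

For a consistent cut $f$ of $D$ with $f(v_1)=0$, let $\mu(f)$ be the number of
indices $j$ for which $f$ is a consistent cut of $D+M_j$. By
Lemma~\ref{lem:cuts}, it suffices to show that $\sum_f\mu(f)$ is even.

In case \eqref{eq:four}, $\mu(f)$ is 3 if all terminals have the same value, is
1 if exactly two have value 1, and is 0 otherwise. So $\mu(f)$ is odd if and
only if an even number of terminals have value 1.

In case \eqref{eq:six}, each $M_j$ matches the upper to the lower terminals,
and each of the nine upper--lower pairs occurs in exactly one $M_j$. If the two
sides have different numbers of terminals of value 1, then $\mu(f)=0$. If both
numbers are 0 or both are 3, then $\mu(f)=3$. If both are 1 or both are 2, then
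$\mu(f)=1$. So $\mu(f)$ is odd if and only if the two numbers are equal.

In either case, flipping $f$ on $P$ preserves the parity of $\mu(f)$. This
operation is an involution without fixed points, so the sum is even.
\end{proof}

\subsection{Rerouting Cycles}\label{sec:reroute}

Fix weights $w\colon E(G)\to\NN$ and a set $S\subseteq V(F)$ that is a union of
$\Oh(k^3)$ tails. The choice of $w$ and $S$ will depend on the problem. For
\textsc{Hamiltonian Cycle} we will have $S=V(F)$, and the reader may keep that
case in mind.

\paragraph{Legs and configurations.}
A \emph{leg} is a path from a vertex of $S$, its \emph{foot}, to a vertex of
$X$, its \emph{label}, with all inner vertices in $F-S$. Every component of
$F-S$ has at most one edge to $S$. Hence a leg is determined by its last edge,
and there are at most $|E(G)|$ legs. Two legs are \emph{compatible} if their
first edges differ. Compatible legs share no edge and no inner vertex, and legs
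with different feet are always compatible. We regard a leg $\ell$ as a single
edge of weight $w(\ell)$ between its foot and its label.

\begin{dfn}
A \emph{configuration} is a nonempty 2-regular multigraph made of edges of
$G[X]$, edges of $F[S]$, pairwise compatible legs, and \emph{virtual edges}. A
virtual edge has weight $0$ and joins two, possibly equal, vertices of $X$. A
connected configuration without virtual edges is an \emph{anchored cycle}.
\end{dfn}

A configuration has at most $2k$ legs. Expanding the legs of an anchored cycle
gives a cycle of $G$ of the same weight, and we identify the two.

\paragraph{Spines.}
Let $H_0$ be the set of vertices whose degree in $F[S]$ is not 2. Then
$|H_0|=\Oh(k^3)$. The components of $F[S]-H_0$ are paths. We call them
\emph{spines} and order each from left to right. An \emph{interval} is a
subpath of a spine. For every $H$ with $H_0\subseteq H\subseteq S$, the
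components of $F[S]-H$ are intervals, and there are at most $|H|$ of them.

Every spine vertex has exactly two edges in $F[S]$. If it belongs to a
configuration $D$ that omits $j$ of these two edges, then it is the foot of
exactly $j$ legs of $D$. Call an interval \emph{quiet} for $D$ if it contains
no foot of a leg of $D$. A quiet interval is of one of two kinds: it is
\emph{covered}, meaning that all its vertices and edges are in $D$, or it is
\emph{empty}, meaning that none of its vertices is in $D$. We use these two
words only for quiet intervals.

The \emph{span} of a set of legs with feet on a common spine is the smallest
interval containing these feet.

\begin{dfn}
A \emph{pair} $g=(\ell,\ell')$ consists of two compatible legs with feet on a
common spine, where the foot of $\ell$ equals or lies to the left of the foot
of $\ell'$. It is \emph{proper} if the feet differ. Its \emph{type} is $(x,y)$,
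where $x$ and $y$ are the labels of $\ell$ and $\ell'$. If $P$ is its span, let
\[
 w^+(g)=w(\ell)+w(\ell')+w(P),\qquad w^-(g)=w(\ell)+w(\ell')-w(P).
\]
Suppose that a configuration $D$ contains both legs. Then $g$ is a \emph{run}
of $D$ if $D$ contains all edges of $P$. It is a \emph{gap} of $D$ if it is
proper and $D$ contains no edge and no inner vertex of $P$.
\end{dfn}

Thus a run of type $(x,y)$ is a piece of $D$ of weight $w^+(g)$ that leads from
$x$ to $y$. To \emph{close} a gap $g$ of type $(x,y)$, we remove its legs, add
its span, and add a virtual edge $xy$. This gives a configuration of weight
$w(D)-w^-(g)$. The inverse operation is to \emph{open} $g$.

\paragraph{Reserved places.}
The next two objects can take over the role of one or two virtual edges.

\begin{dfn}
A \emph{swap} of type $\{x,y\}$ consists of two proper pairs $g,g'$ on a common
spine, of types $(x,y)$ and $(y,x)$. Its value is $\min\{w^-(g),w^-(g')\}$.

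A \emph{braid} of type $(x,y,x',y')$ is a triple $(g,h,g')$ of proper pairs on
a common spine such that
\begin{itemize}
 \item $g$ and $g'$ have type $(x,y)$, and $h$ has type $(x',y')$;
 \item the six legs are pairwise compatible;
 \item the three spans are edge-disjoint, with that of $h$ between the other
 two;
 \item the spans of $h$ and $g'$ are vertex-disjoint.
\end{itemize}
Its value is $w^-(h)+\min\{w^-(g),w^-(g')\}$. We write $\val(Z)$ for the value
of a swap or braid $Z$.
\end{dfn}

\begin{lem}\label{lem:insert}
Let $D$ be a connected configuration. Suppose that its only virtual edge is
$xy$ and $Z$ is a swap of type $\{x,y\}$, or that its virtual edges are $xy$
and $x'y'$ and $Z$ is a braid of type $(x,y,x',y')$. If the span of $Z$ is
quiet for $D$, then there is an anchored cycle of weight at least
$w(D)+\val(Z)$, each leg of which belongs to $D$ or to $Z$.
\end{lem}

\begin{proof}
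The legs of $Z$ are compatible with those of $D$, since they have different
feet.

Suppose that the span of $Z$ is empty. For a swap, replace the virtual edge by
the legs and the span of $g$. For a braid, replace the two virtual edges in
this way by $g'$ and $h$, whose spans are vertex-disjoint. We have only
subdivided edges, so the result is connected. The weight bound follows from
$w^+\ge w^-$.

Now suppose that the span of $Z$ is covered, and let $a$ and $b$ be its left
and right end. Obtain $D'$ from $D$ by deleting the virtual edges as well as
the edges and inner vertices of this span. Take $M_0,M_1,M_2$ from
\eqref{eq:four} for a swap and from \eqref{eq:six} for a braid. Then $D$ is a
subdivision of $D'+M_0$. By Lemma~\ref{lem:exchange}, one of $D'+M_1$ and
$D'+M_2$ is connected.

For a swap, subdivisions of these two multigraphs arise from $D$ by opening $g$
and by opening $g'$. For a braid, they arise by opening the left and the middle
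pair, and by opening the middle and the right pair. Each of these
configurations has no virtual edges and has weight at least $w(D)+\val(Z)$.
\end{proof}

To \emph{process} a family of objects, each made of a constant number of legs,
we apply Lemma~\ref{lem:pack} with $R=8k+4$ and mark the vertices of $T$ and
all feet of the spares. This marks $\Oh(k)$ vertices. Note that whenever there
are spares, every configuration leaves the span of at least one of them quiet,
because $R>2k$.

For each type, we process the family of all swaps of that type, and we denote
the threshold for type $\{x,y\}$ by $\theta_{xy}$. Likewise, for each type we
process the family of all braids of that type. Let $H_1$ consist of $H_0$ and
the marked vertices. Then $|H_1|=\Oh(k^5)$, and $H_1$ can be computed in
polynomial time. The $\Oh(k^5)$ components of $F[S]-H_1$ are called
\emph{segments}.

For $H_1\subseteq H\subseteq S$, call an anchored cycle \emph{$H$-optimal} if
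it has maximum weight among all anchored cycles and, subject to this, has the
fewest legs with foot outside $H$.

\begin{lem}\label{lem:move}
Let $C$ be an $H$-optimal cycle and let $I$ be a segment. Let $g$ be a gap of
$C$ with both feet in $I\setminus H$. Let $g'$ be a proper pair of the same
type with both feet in $I\cap H$ and $w^-(g')\ge w^-(g)$. Then the span of $g'$
is not a covered interval of $C$.
\end{lem}

\begin{proof}
Suppose that it is. Then it is vertex-disjoint from the span of every gap of
$C$. By symmetry, assume that it lies to the right of $g$. Let $s$ be the left
foot of $g$, let $t$ be the right foot of $g'$, and let $P$ be the interval
from $s$ to $t$.

At every vertex of $C$ on $P$, match the legs of $C$ to the omitted edges of
$F[S]$, so that the legs of $g$ are matched to edges of its span. This divides
the omitted edges of $P$ into the spans of gaps $g,h_1,\dots,h_r$, listed from
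left to right, no two of which share a leg. Every leg of $C$ at an inner vertex
of $P$ belongs to one of these gaps.

Obtain $C_0$ from $C$ by deleting the legs of these gaps and all edges and
inner vertices of $P$. For a sequence $\sigma$ of pairs of types
$(x_1,y_1),\dots,(x_j,y_j)$, define the multigraph
\[
 C_0\langle\sigma\rangle=C_0+\{sx_1,\ y_1x_2,\ \dots,\ y_{j-1}x_j,\ y_jt\}.
\]
For the empty sequence, we add the single edge $st$. For $0\le i\le r$, let
\[
 D_i=C_0\langle h_1,\dots,h_i,g,h_{i+1},\dots,h_r\rangle .
\]
The cycle $C$ is a subdivision of $D_0$, so $D_0$ is connected.

Closing $g$ and opening $g'$ turns $C$ into a subdivision of $D_r$. This
configuration has no virtual edges, has weight at least $w(C)$, and has two
fewer legs with foot outside $H$. As $C$ is $H$-optimal, $D_r$ is disconnected.
So there is an $i$ such that $D_{i-1}$ is connected and $D_i$ is not.

Let $(x,y)$ and $(x',y')$ be the types of $g$ and $h_i$. For suitable vertices
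$a$ and $b$, we obtain $D_i$ from $D_{i-1}$ by replacing the edges $ax,yx',y'b$
with $ax',y'x,yb$. By Lemma~\ref{lem:exchange}, replacing them with
$ab,xy,x'y'$ gives a connected multigraph, namely
\[
 C_0\langle h_1,\dots,h_{i-1},h_{i+1},\dots,h_r\rangle+\{xy,\,x'y'\}.
\]
Let $D$ arise from $C$ by closing $g$ and $h_i$. It is a subdivision of this
multigraph, so it is connected, and $w(D)=w(C)-w^-(g)-w^-(h_i)$.

The triple $(g,h_i,g')$ is a braid of value $w^-(g)+w^-(h_i)$. Its span lies in
$I$ and thus avoids $H_1$. Hence there are $R$ spare braids of the same type
and of at least this value, and the span of one of them is quiet for $D$.
Lemma~\ref{lem:insert} now gives an anchored cycle of weight at least $w(C)$.
The feet of the spare lie in $H_1$, while the legs of $g$ have been removed. So
the new cycle has fewer legs with foot outside $H$, a contradiction.
\end{proof}

\subsection{Hamiltonian Cycle}

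\problem{Minimum-Cost Hamiltonian Cycle}
{A graph $G$, a feedback vertex set $X$, costs $c\colon E(G)\to\NN$, and
$B\in\NN$.}
{Does $G$ have a Hamiltonian cycle of cost at most $B$?}

Numbers are given in binary. \textsc{Hamiltonian Cycle} is the case in which
all costs are zero.

\begin{thm}\label{thm:ham}
Parameterized by the size $k$ of a feedback vertex set,
\textsc{Hamiltonian Cycle} and \textsc{Minimum-Cost Hamiltonian Cycle} have
polynomial kernels with $\Oh(k^8)$ vertices.
\end{thm}

\begin{proof}
If $G$ is Hamiltonian, then $F$ is covered by at most $k$ paths and so has at
most $2k$ vertices of degree at most one. If it has more, we output a trivial
no-instance. Otherwise $S=V(F)$ is a union of at most $2k$ tails. With this
choice, the legs are the edges between $F$ and $X$, and every cycle is
anchored. Let $w(e)=c(G)+1-c(e)$. A cycle with more edges is then always
heavier. So if $G$ is Hamiltonian, its heaviest cycles are exactly its cheapest
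Hamiltonian cycles.

Compute $H_1$. For every segment and every type $(x,y)$, process the family of
proper pairs of this type in this segment, using $w^-$ as the value. Let $H$
consist of $H_1$ and the newly marked vertices. Then
$|H|=\Oh(k^5\cdot k^2\cdot k)=\Oh(k^8)$.

Suppose that $G$ is Hamiltonian, and let $C$ be $H$-optimal. We claim that $C$
contains every edge of $F-H$. An omitted edge of $F-H$ would be the span of a
gap $g$. As this span avoids $H$, the same segment contains $R$ spares of the
same type and of value at least $w^-(g)$. One of them has a quiet span, which
is covered because $C$ visits every vertex. This contradicts
Lemma~\ref{lem:move}.

Let $U$ be the set of vertices of $F$ that are not in $H$ and have no
$F$-neighbor in $H$. By the claim, deleting all edges between $U$ and $X$
preserves the answer. Afterwards $U$ induces $\Oh(|H|)$ paths of vertices of
degree two, and every Hamiltonian cycle uses all edges incident with them.
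Contract each such path to one vertex, and add its cost to one of the two
remaining incident edges. The degrees in $F$ of the vertices of $H$ sum to
$\Oh(|H|)$, since $H\supseteq H_0$. Thus $\Oh(k^8)$ vertices remain.

This finishes the proof for \textsc{Hamiltonian Cycle}. For general costs,
apply Lemma~\ref{lem:ft} with $N=r+1$ to the vector of length $r$ formed by the
remaining costs and $B$. This preserves nonnegativity and the answer, and the
new numbers have $k^{\Oh(1)}$ bits.
\end{proof}

\subsection{Adapting the Argument to Cycles That Skip Vertices}

The last proof used Hamiltonicity twice: the forest had few leaves, and every
quiet interval was covered. We now find a replacement for each property. The
weights $w\colon E(G)\to\NN$ are arbitrary again.

\begin{lem}\label{lem:skeleton}
One can compute in polynomial time a union $S$ of $\Oh(k^3)$ tails such that,
if $G$ has a cycle, then some heaviest cycle of $G$ is anchored.
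\end{lem}

\begin{proof}
For $x,y\in X$, an \emph{$xy$-link} is a path from $x$ to $y$, or a cycle
through $x$ if $x=y$, whose other vertices form a nonempty path in $F$. Its
\emph{top} is the vertex of that path closest to the root. A link is determined
by its first and last edge, so there are polynomially many links.

For all $x,y\in X$, sort the $xy$-links by nonincreasing weight. Take the
shortest prefix that contains $R$ links with pairwise incomparable tops, or the
whole list if there is no such prefix. Add the tails of all tops in the prefix
to $S$. Call such a top \emph{lowest} if no other top of the prefix is a
descendant of it. The number of lowest tops equals the maximum number of
pairwise incomparable tops. So the prefix is easy to find, and we have added a
union of at most $R$ tails.

Every cycle splits at its vertices in $X$ into links and edges of $G[X]$. Let
$C$ be a heaviest cycle with the fewest links that avoid $S$, and suppose that
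an $xy$-link $L$ of $C$ avoids $S$. Then $L$ is not in the prefix. Hence there
are $R$ $xy$-links of weight at least $w(L)$ whose tops $v_1,\dots,v_R$ lie in
$S$ and are pairwise incomparable.

The cycle $C$ has at most $2k$ edges between $X$ and $F$, so some $\tree[v_i]$
contains no end of such an edge. A path in $F$ with both ends outside
$\tree[v_i]$ avoids $\tree[v_i]$, and therefore so does $C$. We can thus
replace $L$ by the link with top $v_i$, contrary to the choice of $C$.

So every link of $C$ meets $S$. A path in $F$ cannot leave $S$ and return to
it. Hence every link of $C$ consists of two legs and a path in $F[S]$, and $C$
is anchored.
\end{proof}

From now on we use this set $S$, together with the set $H_1$ and the thresholds
$\theta_{xy}$ from Section~\ref{sec:reroute}. The \emph{excess} of a pair $g$
of type $(x,y)$ is $w^+(g)-\theta_{xy}$. We first show that only runs of
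positive excess matter.

\begin{lem}\label{lem:excess}
If $C$ is $H$-optimal, then every run of $C$ with feet outside $H$ has positive
excess.
\end{lem}

\begin{proof}
Suppose that such a run $g$ has type $(x,y)$ and $w^+(g)\le\theta_{xy}$. Then
$\theta_{xy}\ge0$, so there are $R$ spare swaps of type $\{x,y\}$, each of
value at least $w^+(g)$. Replace the run by a virtual edge $xy$. This gives a
connected configuration of weight $w(C)-w^+(g)$, for which some spare has a
quiet span. Lemma~\ref{lem:insert} yields an anchored cycle of weight at least
$w(C)$ with fewer legs whose foot is outside $H$, a contradiction.
\end{proof}

The next lemma will make empty intervals useful. It combines several pairs of
comparable excess into a better one.

\begin{lem}\label{lem:stretch}
Let $Q$ be an interval within a segment and let $\lambda>0$. Suppose that $Q$
contains the pairwise vertex-disjoint spans of four pairs of type $(x,y)$, each
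of excess at least $\lambda$. Then $Q$ contains the span of a pair of type
$(x,y)$ or $(y,x)$ of excess at least $4\lambda/3$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_4$ be the pairs from left to right, and write
$\theta=\theta_{xy}$. Let $u_i=w^+(g_i)\ge\theta+\lambda$, and let $d_i$ be the
weight of the span of $g_i$. For $i<j$, let $d_{ij}$ be the weight of the
interval from the right foot of $g_i$ to the left foot of $g_j$.

The first leg of $g_i$ and the second leg of $g_j$ form a proper pair $o_{ij}$
of type $(x,y)$, whose span has weight $d_i+d_{ij}+d_j$. The other two legs
form a proper pair $m_{ij}$ of type $(y,x)$, whose span has weight $d_{ij}$.
The four legs together weigh $u_i+u_j-d_i-d_j$. Therefore
\begin{align}
 w^+(o_{ij})+w^-(m_{ij})&=u_i+u_j,\label{eq:a}\\
 w^-(o_{ij})+w^+(m_{ij})&=u_i+u_j-2(d_i+d_j),\label{eq:b}\\
 w^+(o_{ij})+w^+(m_{ij})&=u_i+u_j+2d_{ij}.\label{eq:c}
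\end{align}
Let $e$ be the largest excess among all pairs $o_{ij}$ and $m_{ij}$, and let
$d=d_2+d_3$.

The pairs $o_{23}$ and $m_{23}$ form a swap whose span avoids $H_1$. So
$w^-(m_{23})\le\theta$ or $w^-(o_{23})\le\theta$. By \eqref{eq:a} or
\eqref{eq:b}, respectively, we get $e\ge2\lambda-2d$. Since $d_{14}\ge d$,
equation \eqref{eq:c} for $i=1$ and $j=4$ gives $2e\ge2\lambda+2d$. Adding the
two inequalities yields $3e\ge4\lambda$.
\end{proof}

\subsection{Long Cycle}

\problem{Long Cycle}
{A graph $G$, a feedback vertex set $X$, and an integer $L$.}
{Does $G$ have a cycle with at least $L$ edges?}

We keep working with weights and let $W\ge\max\{2,w(G)\}$. Every pair satisfies
$w^+(g)\le W$, and every threshold is at least $-W$. So a positive excess is an
integer between $1$ and $2W$. A pair has \emph{level} $j\in\NN$ if its excess
is at least $(4/3)^j$ and less than $(4/3)^{j+1}$. There are $\Oh(\log W)$
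levels.

\begin{lem}\label{lem:two}
One can compute in polynomial time a set $H$ of size $\Oh(k^9\log W)$, with
$H_1\subseteq H\subseteq S$, such that the following holds. For every
$H$-optimal cycle $C$ and every component $J$ of $F[S]-H$, the graph $C\cap J$
has at most two components.
\end{lem}

\begin{proof}
A \emph{hook} is a triple $(\ell_1,\ell_2,\ell_3)$ of legs with feet in a
common segment such that $(\ell_1,\ell_2)$ is a pair of positive excess and
$(\ell_2,\ell_3)$ is a proper pair. Its value is $w^-(\ell_2,\ell_3)$. Group
the hooks by their segment, their sequence of three labels, and the level of
$(\ell_1,\ell_2)$. Process each group, and let $H$ consist of $H_1$ and the
newly marked vertices. There are $\Oh(k^5\cdot k^3\cdot\log W)$ groups, which
gives the bound on $|H|$.

Suppose that $C\cap J$ has three consecutive components $P_1,P_2,P_3$, from
left to right. Then $P_2$ is the span of a run $(\ell_1,\ell_2)$ of $C$. The
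left end of $P_3$ is the foot of a leg $\ell_3$ of $C$, and $g=(\ell_2,\ell_3)$
is a gap. By Lemma~\ref{lem:excess}, the run has positive excess, say at level
$j$. So $(\ell_1,\ell_2,\ell_3)$ is a hook. Its span avoids $H$, and hence its
group has $R=8k+4$ spares of value at least $w^-(g)$. They lie in the segment
$I$ that contains $J$.

Deleting the feet of $C$ splits $I$ into at most $2k+1$ quiet intervals. At
most $2k$ spares have such a foot in their span, and at least $6k+4>3(2k+1)$ do
not. So one quiet interval $Q$ contains the spans of four spares. We
distinguish two cases.
\begin{enumerate}
 \item If $Q$ is covered, let $g'$ consist of the last two legs of one of these
 spares. This is a proper pair of the same type as $g$, its feet lie in
 $I\cap H$, and $w^-(g')\ge w^-(g)$. This contradicts Lemma~\ref{lem:move}.
 \item If $Q$ is empty, apply Lemma~\ref{lem:stretch} with $\lambda=(4/3)^j$ to
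 the pairs formed by the first two legs of the four spares. We get a pair in
 $Q$ with the same two labels as $(\ell_1,\ell_2)$ and with excess at least
 $(4/3)^{j+1}$. Replace the run $(\ell_1,\ell_2)$ by the legs and the span of
 this pair. The result is a strictly heavier anchored cycle, a
 contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:weighted}
Let $G$ be a graph with a given feedback vertex set of size $k$ and with
nonnegative integer edge weights of total at most $W$, where $W\ge2$. In
polynomial time one can compute a graph $G'$ with $\Oh(k^{13}\log W)$ vertices
and edges and with nonnegative integer edge weights of total at most $W$, such
that $G$ and $G'$ are both acyclic or have the same maximum weight of a cycle.
\end{thm}

\begin{proof}
Compute $S$ by Lemma~\ref{lem:skeleton} and $H$ by Lemma~\ref{lem:two}. We
select legs by two rules.

First, let $J$ be a component of $F[S]-H$. Exactly two edges of $F[S]$ leave
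$J$; let $s,t\in H$ be their other ends. A \emph{passage} is a subpath of $J$
that is extended at each end by a leg or by one of these two edges. For a
subpath with one vertex, the two extensions must be distinct, and compatible if
both are legs. The two ends of a passage lie in $X\cup\{s,t\}$ and may
coincide. For every list of at most two pairs of ends, compute a heaviest
system of passages with these ends whose subpaths in $J$ are vertex-disjoint,
if there is one, and select its legs. There are $\Oh(k^4)$ lists, and
exhaustive search takes polynomial time.

Second, for every $p\in H$ and every list of at most two labels, select a
heaviest set of compatible legs with foot $p$ and these labels, if there is
one. In total we select $\Oh(k^4|H|)=\Oh(k^{13}\log W)$ legs. Let $G_1$ be the
subgraph of $G$ formed by $G[X]$, $F[S]$, and the selected legs.

Suppose that $G$ has a cycle, and let $C$ be $H$-optimal. By
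Lemma~\ref{lem:skeleton}, it is a heaviest cycle of $G$. By
Lemma~\ref{lem:two}, its edges at each component $J$ form at most two passages.
Replace them by the selected system with the same ends. The rest of the cycle
uses neither $J$ nor a component of $F-S$ attached to $J$, so the result is an
anchored cycle, and it is at least as heavy. Next, at each $p\in H$, replace
the legs of the cycle by the selected ones with the same labels. We end with a
heaviest cycle of $G$ that lies in $G_1$.

The forest $G_1-X$ is a union of $\Oh(k^{13}\log W)$ tails, and each selected
leg contributes one edge between this forest and $X$. So all but
$\Oh(k^{13}\log W)$ vertices of the forest have exactly two neighbors in it and
none in $X$. Repeatedly replace such a vertex and its two edges by one edge of
the same total weight. The resulting graph $G'$ has the required properties.
\end{proof}

\begin{thm}\label{thm:long}
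\textsc{Long Cycle} has a polynomial kernel parameterized by the size of a
feedback vertex set.
\end{thm}

\begin{proof}
We may assume $0\le L\le n$. Adding $X$ to every bag of a width-one tree
decomposition of $F$ gives a tree decomposition of $G$ of width at most $k+1$.
If $n\ge k^k$, then Lemma~\ref{lem:dp} solves the instance in polynomial time,
and we output a trivial equivalent instance.

Otherwise, apply Theorem~\ref{thm:weighted} with unit weights and $W=n^2$, so
that $\log W=\Oh(k\log k)$. It remains to decide whether $G'$ has a cycle of
weight at least $L$. With numbers in binary, this question is encoded in
$\Oh(k^{15}\log^2k)$ bits, and it is an instance of a problem in $\NP$. Since
\textsc{Long Cycle} is $\NP$-hard, a polynomial-time reduction turns it into an
unweighted instance of size $k^{\Oh(1)}$. We take the whole vertex set of that
instance as its feedback vertex set.
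\end{proof}

\subsection{Long Path and Elimination Distance}

\problem{Long Path}
{A graph $G$, a feedback vertex set $X$, and an integer $L\ge1$.}
{Does $G$ have a path with at least $L$ edges?}

\begin{cor}\label{cor:path}
\textsc{Long Path} and \textsc{Hamiltonian Path} have polynomial kernels
parameterized by the size of a feedback vertex set.
\end{cor}

\begin{proof}
Add a vertex adjacent to all others and put it into $X$. The new graph has a
cycle with at least $L+2$ edges if and only if $G$ has a path with at least $L$
edges. For \textsc{Hamiltonian Path}, take $L=n-1$. Apply
Theorem~\ref{thm:long}, and return to the original problem by its
$\NP$-hardness, as above.
\end{proof}

Let $\mathcal F_0$ be the class of forests. For $\eta\ge1$, let
$\mathcal F_\eta$ contain the graphs in which every component has a vertex
whose deletion turns that component into a member of $\mathcal F_{\eta-1}$.
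These are the graphs of \emph{elimination distance} at most $\eta$ to a forest.
They have treewidth at most $\eta+1$, and they include all graphs of treedepth
at most $\eta+1$.

\begin{cor}\label{cor:elim}
For every fixed $\eta$, \textsc{Long Cycle} and \textsc{Long Path} have
polynomial kernels parameterized by the size $k$ of a given set $X$ with
$G-X\in\mathcal F_\eta$.
\end{cor}

\begin{proof}
As in Corollary~\ref{cor:path}, it suffices to treat \textsc{Long Cycle}. We
use induction on $\eta$, with Theorem~\ref{thm:long} as the base case. Let
$\eta\ge1$. By Lemma~\ref{lem:dp} we can test whether $G-X$ contains a
solution, so we may assume that every solution meets $X$.

Define $xy$-links as in Lemma~\ref{lem:skeleton}, with $G-X$ in place of $F$.
For all $x,y\in X$ and every component of $G-X$, a longest $xy$-link through
that component can be found in polynomial time, since the treewidth is bounded.
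For all $x,y\in X$, keep the $k$ components with the longest $xy$-links, or all
components that have such a link if there are fewer.

A cycle has at most $k$ links. If one of them lies in a component that was not
kept, then $k$ kept components offer a link with the same ends that is at least
as long. The other links use at most $k-1$ of these components, so we can move
the link to an unused one. Hence we may delete all components that were not
kept.

From each of the at most $k^3$ remaining components, move to $X$ a vertex whose
deletion leaves a member of $\mathcal F_{\eta-1}$. For fixed $\eta$, exhaustive
search finds such a vertex in polynomial time. Now
$G-X\in\mathcal F_{\eta-1}$ and $|X|\le k+k^3$, and the induction hypothesis
applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that long paths and cycles admit polynomial kernels when
parameterized by feedback vertex set, which resolves the case left open
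in~\cite{BJK}. Cut\&Count supplies the reason: if a change in the order of two
detours disconnects a cycle, then both detours can be placed elsewhere. The
lower bounds of~\cite{BJK} show that the result extends neither to outerplanar
graphs in place of forests nor to directed graphs, unless
$\NP\subseteq\mathsf{coNP}/\mathsf{poly}$.

Several questions remain. Our exponents are large, and we have not tried to
optimize them. The kernel for \textsc{Long Cycle} also ends with a generic
$\NP$-hardness reduction, and a direct construction would be preferable. We
leave open whether the factor $\log W$ in Theorem~\ref{thm:weighted} is
necessary; Theorem~\ref{thm:ham} avoids it for Hamiltonian cycles. Finally, it
would be interesting to characterize the minor-closed classes $\mathcal F$ for
which \textsc{Hamiltonian Cycle} has a polynomial kernel parameterized by the
deletion distance to $\mathcal F$. Cactus graphs are a natural next case.

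\end{document}
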